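\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ee}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\SIN}{\mathscr S}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The $n$-band sine-process has excess between one and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the determinantal process governed by the Paley--Wiener space whose spectrum is a union of $n$ intervals. We prove that almost every realization remains a uniqueness set when any one particle is removed, and ceases to be one when any $n+1$ particles are removed. On the integers the excess also lies between $1$ and $n$, and the value $n$ is attained. For the sine-process itself we extend uniqueness to weighted Paley--Wiener spaces and find the exact threshold.
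\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the main results}
Let
$$
\Omega=[a_1,b_1]\cup\dots\cup[a_n,b_n],\qquad a_1<b_1<a_2<\dots<b_n,
$$
be a union of $n$ intervals, called \emph{bands}. The Paley--Wiener space $\PW_\Omega$ consists of the entire functions
$$
f(z)=\int_\Omega \widehat f(\la)e^{i\la z}\,d\la,\qquad \widehat f\in L_2(\Omega).
$$
Its reproducing kernel
$$
\SIN_\Omega(x,y)=\frac1{2\pi}\int_\Omega e^{i\la(x-y)}\,d\la
$$
governs a stationary determinantal measure $\Prob_\Omega$ on the space $\Conf(\RR)$ of configurations. For $\Omega=[-\pi,\pi]$ this is the sine-process.

Almost every configuration $X$ is a \emph{uniqueness set}: no nonzero function in $\PW_\Omega$ vanishes on $X$. This is due to Ghosh \cite{Ghosh} for the sine-process, to Lyons \cite{Lyons} for discrete phase spaces, and to Bufetov, Qiu and Shamov \cite{BQS} in general. The \emph{excess} of $X$ is the supremum of $\#Z$ over finite sets $Z\subset X$ such that $X\setminus Z$ is a uniqueness set. Bufetov \cite{Buf19} proved that the sine-process has excess one. His theorem is the case $n=1$ of our main result.

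\begin{theorem}\label{mainthm}
For any union $\Omega$ of $n$ intervals there is an integer $\kappa(\Omega)$,
$$
1\le\kappa(\Omega)\le n,
$$
such that for $\Prob_\Omega$-almost every $X$ and every finite $Z\subset X$ we have
\begin{equation}\label{dim-formula}
\dim\{f\in\PW_\Omega: f|_{X\setminus Z}=0\}=\max(\#Z-\kappa(\Omega),\,0).
\end{equation}
In particular, almost surely,
\begin{enumerate}
\item $X\setminus p$ is a uniqueness set for $\PW_\Omega$ for every $p\in X$;
\item for any distinct $p_0,\dots,p_n\in X$, some nonzero function in $\PW_\Omega$ vanishes on $X\setminus\{p_0,\dots,p_n\}$.
\end{enumerate}
\end{theorem}

Thus, after any $\kappa(\Omega)$ of the exponentials $e^{ix\la}$, $x\in X$, are discarded, the rest form a complete minimal system in $L_2(\Omega)$.

Bufetov's theorem has recently been extended in another direction. Bourgade, Sodin and Zeitouni \cite{BSZ} proved that the $\mathrm{Sine}_\beta$ process has excess $\lfloor\sqrt{2/\beta}\rfloor$; see also Gorbunov \cite{Gor} and the general criteria of Bufetov \cite{Buf26}. In all these papers the spectrum is a single interval, and the excess is read off from the growth of the product
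\begin{equation}\label{def-G}
G_X(z)=\lim_{R\to\infty}\prod_{x\in X,\,|x|<R}\Big(1-\frac zx\Big).
\end{equation}
This reduction is not available for $n\ge2$, since division of a function in $\PW_\Omega$ by one of its linear factors can create spectrum in the gaps. Our argument is different even for $n=1$, and uses no analysis of the extremes of a logarithmically correlated field.

If $\Omega\subset(-\pi,\pi)$, then $\SIN_\Omega$ is also the kernel of an orthogonal projection in $\ell_2(\ZZ)$ and governs a determinantal measure $\Prob_\Omega^\ZZ$ on subsets of $\ZZ$.

\begin{theorem}\label{discrete}
Let $\Omega\subset(-\pi,\pi)$ be a union of $n$ intervals. The excess is $\Prob^\ZZ_\Omega$-almost surely equal to a constant between $1$ and $n$. In particular, the discrete sine-process has excess one. For every $n$ there is an $\Omega$ for which the excess equals $n$.
\end{theorem}

For the sine-process the method gives more than square-integrability can detect. Set
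$$
\Lambda(t)=\sqrt{\log|t|\cdot\log\log\log|t|}\quad\text{for }|t|\ge100,
$$
and $\Lambda(t)=\Lambda(100)$ otherwise. For $c\ge0$, let $\PW^{c}$ be the space of entire functions of exponential type at most $\pi$ such that
$$
\int_\RR|f(t)|^2e^{-c\Lambda(t)}\,dt<\infty.
$$
These spaces increase with $c$, and $\PW^0$ is the space considered in \cite{Buf19}. For $p\in X$, write $G_X^p(z)=G_X(z)/(z-p)$.

\begin{theorem}\label{weighted}
For almost every realization $X$ of the sine-process, every $p\in X$ and every $c\ge 0$, the set $X\setminus p$ is a uniqueness set for $\PW^c$ if and only if $c\le2$. Moreover,
\begin{equation}\label{lil}
\limsup_{T\to\infty}\frac1{\Lambda(T)}\log\int_{-T}^T|G_X^p(t)|^2dt=2.
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} By \eqref{lil}, the growth exponent of $\int_{-T}^T|G_X|^2$ is $2$, and not $2\sqrt2$ as suggested in \cite[Subsection 1.3]{Buf19}. This agrees with the fact that $\beta=2$ is a jump point of the formula of \cite{BSZ}.

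\subsection{Outline of the argument}
We treat the phase spaces $E=\RR$ and $E=\ZZ$ together. Let $\mu$ be, respectively, the Lebesgue or the counting measure, and let $\Prob$ be the determinantal measure. Its intensity is $\rho=|\Omega|/2\pi$. Write $H=\PW_\Omega$, with the norm
$$
\|f\|^2=\int_E|f|^2d\mu=2\pi\int_\Omega|\widehat f|^2d\la,
$$
and let $H(Y)$ be the subspace of functions vanishing on $Y$. The upper bound comes from a dimension count for trigonometric polynomials.

\begin{lemma}\label{lem-upper}
Almost surely, $H(X\setminus Z)\neq0$ for every $Z\subset X$ with $\#Z=n+1$.
\end{lemma}

Since $H(X)=0$, each space $H(X\setminus p)$ has dimension at most one. If it is nonzero, let $f_p$ be its unit vector with $f_p(p)>0$; otherwise set $f_p=0$. The lower bound starts from the observation that these vectors satisfy Bessel's inequality on average.

\begin{lemma}\label{lem-bessel}
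For every $h\in H$ we have
$$
\ee\sum_{p\in X}|\langle f_p,h\rangle|^2\le\|h\|^2.
$$
\end{lemma}

Decompose $f\in H$ as $f=f^1+\dots+f^n$, where $f^j$ has spectrum in $[a_j,b_j]$. Lemma \ref{lem-bessel} and stationarity imply that the quantities $ye^{a_jy}f^j_p(iy)$ stay bounded in probability as $y\to\infty$.

If the excess were zero, an $n\times n$ determinant formed from these quantities would be large. To state this, write $S_\varphi(X)=\sum_{x\in X}\varphi(x)$ and $\overline S_\varphi=S_\varphi-\ee S_\varphi$, and for $y\ge1$ set
$$
\varphi_y(t)=\frac12\log\frac{t^2+y^2}{t^2+1},\qquad \xi(y)=\overline S_{\varphi_y}.
$$

\begin{lemma}\label{lem-det}
Assume that the excess is almost surely zero. Then for almost every $X$ there are $p_1,\dots,p_n\in X$ and $c(X)>0$ such that for all $y\ge1$
$$
\Big|\det\big((iy-p_l)\,e^{a_jy}f^j_{p_l}(iy)\big)_{j,l=1}^n\Big|\ge c(X)e^{\xi(y)}.
$$
\end{lemma}

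\begin{lemma}\label{lem-fluct}
There is $c>0$ such that $\Prob\big(\xi(y)>c\sqrt{\log y}\big)\ge c$ for all large $y$.
\end{lemma}

The four lemmas are proved in Sections \ref{sec-upper}--\ref{sec-det}, and Theorems \ref{mainthm} and \ref{discrete} are derived from them in Section \ref{sec-concl}. Theorem \ref{weighted} is proved in Section \ref{sec-weighted}, by combining a local form of Lemma \ref{lem-bessel} with a law of the iterated logarithm for $\xi$.

\subsection{Further directions}
We do not determine $\kappa(\Omega)$ when $n\ge2$. The extremal examples in Theorem \ref{discrete} split into independent processes on sublattices, and we do not expect this behaviour on the line.

\begin{conjecture}
On the real line, $\kappa(\Omega)=\lceil n/2\rceil$.
\end{conjecture}

Our reason is only heuristic. The excess should count the nonnegative growth exponents, as $y\to\infty$, of a matrix like the one in Lemma \ref{lem-det}. These $n$ exponents should sum to zero, and the conjecture corresponds to their being distinct and symmetric about zero. Our proof also does not decide whether the first statement of Theorem \ref{mainthm} holds for every spectrum of finite positive measure.

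\section{Upper bound for the excess}\label{sec-upper}

\subsection{Determinantal processes}
We use the following known facts.
\begin{enumerate}
\item[(F1)] Almost surely $H(X)=0$; see \cite{Lyons,BQS}.
\item[(F2)] For a bounded interval $B$, the conditional law of $X\cap B$ given $X\setminus B$ is almost surely determinantal, with a trace class kernel in $L_2(B,\mu)$; see \cite{BQS}. In particular, its restriction to $m$-particle configurations is absolutely continuous with respect to $\mu^m$.
\item[(F3)] The measure $\Prob$ is ergodic under translations; see \cite{Sosh-survey}.
\end{enumerate}

Write $k_x=\SIN_\Omega(\cdot,x)$, so that $f(x)=\langle f,k_x\rangle$ and $\|k_x\|^2=\rho$. The projection onto $H(Y)$ is the strong limit of the projections onto $H(Y\cap[-R,R])$, which are expressed through finite Gram matrices of the $k_x$. Hence the subspaces and vectors used below depend measurably on $X$.

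Consider the space of finitely supported functions on $X$, modulo those that are restrictions of elements of $H$. For $Z\subset X$, let $r(Z)$ be the dimension of the span of the classes of $\delta_p$, $p\in Z$. By (F1), for finite $Z$ we have
\begin{equation}\label{rank}
\dim H(X\setminus Z)=\#Z-r(Z).
\end{equation}
The excess therefore equals $r(X)$. It is invariant under translations, so by (F3) it is almost surely a constant $\kappa\in\{0,1,\dots,\infty\}$.

\subsection{Periodic approximation}\label{periodic}
For a large integer $L$, let
$$
\Omega_L=\Omega\cap\tfrac{2\pi}L\ZZ,\qquad N=\#\Omega_L,\qquad E_L=E\cap[-L/2,L/2),
$$
and let $H_L$ be the span of the functions $e^{i\la z}$, $\la\in\Omega_L$. Let $X_L$ be the random $N$-point subset of $E_L$ with joint density $|\Delta|^2/N!$, where
$$
\Delta(x_1,\dots,x_N)=L^{-N/2}\det\big(e^{i\la x_l}\big)_{\la\in\Omega_L,\ 1\le l\le N}.
$$
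This process is determinantal with kernel $L^{-1}\sum_{\la\in\Omega_L}e^{i\la(x-y)}$. The kernels converge locally uniformly to $\SIN_\Omega$, so $X_L\to X$ in law.

Almost surely, restriction to $X_L$ is a bijection from $H_L$ onto $\CC^{X_L}$. For $p\in X_L$, let $F_p\in H_L$ equal $1$ at $p$ and $0$ on $X_L\setminus p$. By Cramer's rule,
\begin{equation}\label{cramer}
F_{x_1}(z)=\frac{\Delta(z,x_2,\dots,x_N)}{\Delta(x_1,x_2,\dots,x_N)}.
\end{equation}
Expanding along the first column and using orthogonality, for $z\in\CC$ we get
\begin{equation}\label{marginal}
\frac1{(N-1)!}\int_{E_L^{N-1}}|\Delta(z,x_2,\dots,x_N)|^2d\mu^{N-1}=\frac1L\sum_{\la\in\Omega_L}|e^{i\la z}|^2.
\end{equation}
Consequently, for real $t$,
\begin{equation}\label{lagrange}
\ee\sum_{p\in X_L,\,|p|\le R}|F_p(t)|^2\le(2R+1)\frac NL.
\end{equation}
This estimate plays the role of the identity for Radon--Nikodym derivatives of Palm measures used in \cite{Buf19}.

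\subsection{Proof of Lemma \ref{lem-upper}}
Set $\zeta(t)=\frac L{2\pi i}(e^{2\pi it/L}-1)$, so that $2|t|/\pi\le|\zeta(t)|\le|t|$ on $E_L$. The frequencies of the space $H_L+\zeta H_L$ are those of $\Omega_L$ and one more for each band. This space thus has dimension $N+n$, and its subspace of functions vanishing on $X_L$ has dimension $n$.

The functions $(\zeta-\zeta(p))F_p$, $p\in X_L$, all lie in this subspace. Hence, for any distinct $p_0,\dots,p_n\in X_L\cap[-R,R]$, there is a unit vector $\gamma\in\CC^{n+1}$ such that the function $f=\sum\gamma_lF_{p_l}$ satisfies
$$
\zeta f=\sum_{l=0}^n\gamma_l\zeta(p_l)F_{p_l}.
$$
It follows that $(1+|\zeta|^2)|f|^2\le(1+R^2)\sum_l|F_{p_l}|^2$, whence
$$
\int_{E_L}|f|^2d\mu\le M_{L,R}:=(1+R^2)\int_{E_L}\sum_{p\in X_L,\,|p|\le R}\frac{|F_p(t)|^2}{1+|\zeta(t)|^2}\,d\mu(t).
$$
By \eqref{lagrange}, $\sup_L\ee M_{L,R}<\infty$. Use the Skorokhod representation to make $X_L$ converge to $X$ almost surely. By Fatou's lemma, almost surely $\liminf_LM_{L,R}<\infty$ for every natural $R$.

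Fix such a realization and a set $Z=\{p_0,\dots,p_n\}\subset X\cap(-R,R)$. Choose $p_l^L\in X_L$ converging to $p_l$, and let $\gamma^L$ and $f_L=\sum c_\la^L e^{i\la z}$ be the corresponding vectors and functions. Along a subsequence, $\gamma^L$ converges to a unit vector $\gamma$, and $L\sum|c^L_\la|^2\le M$ for some $M$. For any continuous $g$,
$$
\Big|\sum_{\la\in\Omega_L}c_\la^Lg(\la)\Big|^2\le\frac ML\sum_{\la\in\Omega_L}|g(\la)|^2\longrightarrow\frac M{2\pi}\int_\Omega|g|^2d\la.
$$
So, along a further subsequence, the measures $\sum c^L_\la\delta_\la$ converge weakly to a measure with density in $L_2(\Omega)$. Then $f_L$ converges locally uniformly to some $f\in H$. This function vanishes on $X\setminus Z$ and satisfies $f(p_l)=\gamma_l$, so it is nonzero. \qed

\subsection{The choice of the removed particles}
By Lemma \ref{lem-upper} we have $\kappa\le n$.

\begin{proposition}\label{general-position}
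For $E=\RR$, almost surely $\dim H(X\setminus Z)=\max(\#Z-\kappa,0)$ for every finite $Z\subset X$.
\end{proposition}

\begin{proof}
Let $V$ be a finite-dimensional space of entire functions. A nonzero entire function has countably many zeros. By induction on $m$, for Lebesgue-almost every $(t_1,\dots,t_m)$ the functions in $V$ vanishing at $t_1,\dots,t_m$ therefore form a space of dimension $\max(\dim V-m,0)$.

Take $B=[-R,R]$ with $R$ natural. The space $V=H(X\setminus B)$ is finite-dimensional by \eqref{rank} and depends only on $X\setminus B$. By (F2), almost surely, for all $R$ and all $Z\subset X\cap B$,
$$
\dim H(X\setminus Z)=\max\big(\dim H(X\setminus B)-\#(X\cap B)+\#Z,\ 0\big).
$$
For large $R$ we have $r(X\cap B)=\kappa$, and so $\dim H(X\setminus B)=\#(X\cap B)-\kappa$.
\end{proof}

\section{Thinning and the averaged Bessel inequality}

\subsection{Functions vanishing on a thinned configuration}
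For $\theta\in(0,1)$, let $X^\theta$ be obtained by keeping each particle of $X$ independently with probability $\theta$. Let $P^\theta$ be the orthogonal projection onto $H(X^\theta)$. The next proposition is a variant, for thinning, of the martingale property of conditional kernels found in \cite{BLPS,Lyons,BQS}. We give a direct proof.

\begin{proposition}\label{thinning}
For every $h\in H$ we have $\ee\|P^\theta h\|^2\le(1-\theta)\|h\|^2$.
\end{proposition}

\begin{proof}
Let $B=E\cap[-R,R]$. Let $T=\int_Bk_x\otimes k_x\,d\mu(x)$ be the trace class contraction on $H$ with $\langle Tf,f\rangle=\int_B|f|^2d\mu$. Set $A=(1-\theta T)^{-1/2}$, so that $1+\theta ATA=A^2$. Denote Gram determinants by $\Gamma$.

The process $Q=X^\theta\cap B$ is determinantal with kernel $\theta\SIN_\Omega$ on $B$. By the standard formula for Janossy densities (see \cite{Sosh-survey}), for any $\Phi\ge0$,
$$
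\ee\,\Phi(Q)=\det(1-\theta T)\sum_{m\ge0}\frac{\theta^m}{m!}\int_{B^m}\Phi(q)\,\Gamma(Ak_{q_1},\dots,Ak_{q_m})\,d\mu^m(q).
$$
Let $d_R$ be the distance from $Ah$ to the span of $Ak_q$, $q\in Q$. Its square is a ratio of Gram determinants, so
$$
\ee\, d_R^2=\det(1-\theta T)\sum_{m\ge0}\frac{\theta^m}{m!}\int_{B^m}\Gamma(Ah,Ak_{q_1},\dots,Ak_{q_m})\,d\mu^m(q).
$$
By the Fredholm expansion, the last series equals
\begin{multline*}
\det(1+\theta ATA+Ah\otimes Ah)-\det(1+\theta ATA)\\
=\det\big(A(1+h\otimes h)A\big)-\det A^2=\|h\|^2\det A^2.
\end{multline*}
Thus $\ee\,d_R^2=\|h\|^2$.

Now let $f=P^\theta h$. Since $f$ vanishes on $Q$, the vector $A^{-1}f$ is orthogonal to every $Ak_q$, $q\in Q$. Therefore
$$
\|f\|^4=|\langle A^{-1}f,Ah\rangle|^2\le d_R^2\Big(\|f\|^2-\theta\int_B|f|^2d\mu\Big).
$$
Letting $R\to\infty$ along the integers gives $\|f\|^2\le(1-\theta)\liminf d_R^2$, and Fatou's lemma completes the proof.
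\end{proof}

\subsection{Proof of Lemma \ref{lem-bessel}}
Let $B$ be a bounded interval and $m=\#(X\cap B)$. Given $X$, consider for each $p\in X\cap B$ the event that $p$ is the only particle of $X\cap B$ deleted by the thinning. These events are disjoint, and each has probability $(1-\theta)\theta^{m-1}$. On the event indexed by $p$ we have $f_p\in H(X^\theta)$, so $|\langle f_p,h\rangle|\le\|P^\theta h\|$. Proposition \ref{thinning} gives
$$
\ee\Big(\theta^{m-1}\sum_{p\in X\cap B}|\langle f_p,h\rangle|^2\Big)\le\|h\|^2.
$$
Let $\theta\uparrow1$ and then $B\uparrow\RR$. \qed

\subsection{An estimate on the imaginary axis}
For $R,y\ge1$, set
$$
W_R(y)=y^2\sum_{p\in X,\,|p|\le R}\ \sum_{j=1}^ne^{2a_jy}|f_p^j(iy)|^2.
$$

\begin{corollary}\label{cor-W}
We have $\ee W_R(y)\le nR$.
\end{corollary}

\begin{proof}
Let $B=E\cap[-R,R]$. Translating $X$ translates the functions $f_p$. By stationarity and Lemma \ref{lem-bessel},
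\begin{multline*}
\int_E\ee\sum_{p\in X\cap B}|\langle f_p,h(\cdot-x)\rangle|^2d\mu(x)\\
=\int_E\ee\sum_{p\in X\cap(B-x)}|\langle f_p,h\rangle|^2d\mu(x)\le\mu(B)\|h\|^2.
\end{multline*}
By the Parseval identity, the first integral equals
$(2\pi)^3\int_\Omega|\widehat h|^2\,\ee\sum_{p\in X\cap B}|\widehat f_p|^2d\la$.
Since $h$ is arbitrary,
$$
\ee\sum_{p\in X\cap B}|\widehat f_p(\la)|^2\le\frac{\mu(B)}{4\pi^2}\le R\quad\text{for almost every }\la\in\Omega.
$$
It remains to take expectations in the Cauchy--Schwarz inequality
$$
e^{2a_jy}|f_p^j(iy)|^2\le\frac1y\int_{a_j}^{b_j}|\widehat f_p(\la)|^2e^{-(\la-a_j)y}d\la.\qedhere
$$
\end{proof}

\section{Additive functionals at low frequencies}

\subsection{Gaussian moments}
Our Fourier transform is $\widehat\psi(\la)=\frac1{2\pi}\int_\RR\psi(t)e^{-i\la t}dt$. Let $\eps_0$ be the smallest of the lengths of the bands and of the gaps between them. For $E=\ZZ$ we also count the gap of length $2\pi+a_1-b_n$.

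\begin{lemma}\label{moments}
Let $\psi$ be a real continuous function with $\psi(t)=O(t^{-2})$ at infinity, and let $\widehat\psi$ be supported in $[-\eps,\eps]$. Then the moments of $\overline S_\psi$ of order at most $\eps_0/\eps$ are those of a centred Gaussian variable with variance $n\int_\RR|\la||\widehat\psi(\la)|^2d\la$.
\end{lemma}

\begin{proof}
We follow Soshnikov \cite{Sosh-clt}. For a composition $\mathbf m=(m_1,\dots,m_l)$ of $m$ into positive integers, set
$$
c_{\mathbf m}=\frac{(-1)^{l-1}}l\frac{m!}{m_1!\cdots m_l!}.
$$
The cumulant of $S_\psi$ of order $m$ is $\sum_{\mathbf m}c_{\mathbf m}\tr(\psi^{m_1}\SIN_\Omega\cdots\psi^{m_l}\SIN_\Omega)$. Let $2\le m\le\eps_0/\eps$. On the Fourier side the trace equals
$$
\int_{\la_1+\dots+\la_m=0}\widehat\psi(\la_1)\cdots\widehat\psi(\la_m)\,\Big|\bigcap_{r=0}^{l-1}(\Omega+\sigma_r)\Big|\,d\la_1\cdots d\la_{m-1},
$$
where $\sigma_0=0$ and $\sigma_r=\la_1+\dots+\la_{m_1+\dots+m_r}$. The shifts $\sigma_r$ differ from one another by at most $\eps_0$. Distinct bands therefore do not overlap, and
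$$
\Big|\bigcap_r(\Omega+\sigma_r)\Big|=|\Omega|-n\max_r\sigma_r-n\max_r(-\sigma_r).
$$
The term $|\Omega|$ drops out because $\sum_{\mathbf m}c_{\mathbf m}=0$. For $m=2$ the remaining terms give the stated variance. For $m\ge3$ we use the Main Combinatorial Lemma of \cite{Sosh-clt}: if $\la_1+\dots+\la_m=0$, then the sum of $\sum_{\mathbf m}c_{\mathbf m}\max_r\sigma_r$ over all permutations of $\la_1,\dots,\la_m$ is zero. Hence these cumulants vanish.
\end{proof}

\subsection{Proof of Lemma \ref{lem-fluct}}
We have
$$
\widehat\varphi_y(\la)=\frac{e^{-|\la|}-e^{-y|\la|}}{2|\la|},\qquad
\int_\RR|\la|\widehat\varphi_y\widehat\varphi_{y'}\,d\la=\frac12\log\frac{(1+y)(1+y')}{2(y+y')}.
$$
Fix a smooth even function $\chi$ with $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $0<\eps\le\min(1,\eps_0/4)$, let $\xi_\eps(y)=\overline S_\psi$, where $\widehat\psi(\la)=\chi(\la/\eps)\widehat\varphi_y(\la)$. The function $\psi$ is the convolution of $\varphi_y$ with a Schwartz function, so Lemma \ref{moments} applies to all real linear combinations of the $\xi_\eps(y)$. Uniformly in $y,y'\ge1$ we obtain
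\begin{equation}\label{cov}
\ee\,\xi_\eps(y)\xi_\eps(y')=\frac n2\log\min(y,y')+O\big(\log(2/\eps)\big).
\end{equation}

Without a restriction on the support, the second cumulant for $E=\RR$ is
$$
\Var S_\varphi=\int|\Omega\setminus(\Omega+\la)|\,|\widehat\varphi(\la)|^2d\la\le n\int|\la||\widehat\varphi(\la)|^2d\la.
$$
For $E=\ZZ$ the same holds on the circle $[-\pi,\pi]$, with $\widehat\varphi(\la)$ replaced by $\sum_k\widehat\varphi(\la+2\pi k)$. For $\varphi=\varphi_y-\psi$, the terms with $k\ne0$ have a uniformly bounded sum. In both cases, therefore,
\begin{equation}\label{remainder}
\ee|\xi(y)-\xi_\eps(y)|^2=O\big(\log(2/\eps)\big).
\end{equation}

Now fix $\eps$. The variable $\eta=\xi_\eps(y)/\sqrt{\Var\xi_\eps(y)}$ has mean $0$, variance $1$ and fourth moment $3$. H\"older's inequality gives $\ee|\eta|\ge1/\sqrt3$, so $\ee\max(\eta,0)\ge1/\sqrt{12}$. By the Paley--Zygmund inequality, $\Prob(\eta\ge1/\sqrt{48})\ge1/48$. Together with \eqref{cov} and \eqref{remainder}, this proves the lemma. \qed

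\medskip
We record two further facts. First, $\int\varphi_y\,d\mu$ equals $\pi(y-1)$ on $\RR$ and $\log(\sinh\pi y/\sinh\pi)$ on $\ZZ$, so
\begin{equation}\label{mean}
S_{\varphi_y}=\pi\rho y+\xi(y)+O(1).
\end{equation}
Second, $\Var\xi(y)=O(\log 2y)$, and the Borel--Cantelli lemma gives
\begin{equation}\label{sublinear}
\xi(2^m)=o(2^m)\quad\text{almost surely}.
\end{equation}

\section{The determinant of the band components}\label{sec-det}

In this section we assume that $\kappa=0$, so that almost surely $f_p\neq0$ for all $p\in X$. We use a matrix-valued generating function, as is customary for vector-valued exponentials (see Avdonin and Ivanov \cite{AI}).

\subsection{Completeness of the biorthogonal system}
For one interval, the system biorthogonal to a complete minimal system of exponentials is complete, by a theorem of Young \cite{Young}. For unions of intervals this question is studied by Baranov, Belov and Kuznetsov \cite{BBK}. In the stationary setting it can be settled by the usual comparison of dimensions per unit length.

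\begin{proposition}\label{biorth}
Almost surely the closed span $H_0$ of the functions $f_p$, $p\in X$, equals $H$.
\end{proposition}

\begin{proof}
Set $w_p=\#(X\cap[p-1,p+1])^{-1/2}$ and define $J\colon H_0\to\ell_2(X)$ by $(Jf)(p)=w_pf(p)$. The sum of $w_p^2$ over any unit interval is at most $1$, and
$$
\sum_{m\in\ZZ}\max_{[m,m+1]}|f|^2\le2\int_\RR(|f|^2+|f'|^2)\,dt\le C\|f\|^2.
$$
So $J$ is bounded. It is injective by (F1), and its range contains every $\delta_p$. The partial isometry $V$ in its polar decomposition is therefore unitary.

The vectors $u_p=V^*\delta_p$ form an orthonormal basis of $H_0$, and the construction commutes with translations of $X$. Splitting $E$ into unit cells and using stationarity, we get
$$
\ee\int_{[0,1)}\sum_{p\in X}|u_p(t)|^2d\mu(t)=\ee\sum_{p\in X\cap[0,1)}\int_E|u_p(t)|^2d\mu(t)=\rho.
$$
The sum $\sum_p|u_p(t)|^2$ is the squared norm of the projection of $k_t$ onto $H_0$, and $\|k_t\|^2=\rho$. Hence, almost surely, $k_t\in H_0$ for $\mu$-almost every $t\in[0,1)$, and by stationarity for $\mu$-almost every $t\in E$. Thus $H_0=H$.
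\end{proof}

\subsection{Zeros of the determinant}
The map $f\mapsto(f^1(i),\dots,f^n(i))$ is a continuous surjection from $H$ onto $\CC^n$. By Proposition \ref{biorth}, we can choose $p_1,\dots,p_n\in X$ so that the entire matrix function
$$
U(z)=\big((z-p_l)f^j_{p_l}(z)\big)_{j,l=1}^n
$$
is invertible at $z=i$. Set $D=\det U$.

\begin{proposition}\label{zeros}
The zeros of $D$ are precisely the particles of $X$, and they are simple.
\end{proposition}

\begin{proof}
Let $\mathbf 1$ be the row $(1,\dots,1)$. The entries of $\mathbf 1U(z)$ are the functions $(z-p_l)f_{p_l}(z)$, which vanish on all of $X$. So $D$ vanishes on $X$.

Conversely, suppose that $U(w)\gamma=0$ with $w\in\CC$ and $\gamma\ne0$. For each $j$, the function $h_j=\sum_l\gamma_l(w-p_l)f^j_{p_l}$ belongs to $\PW_{[a_j,b_j]}$ and vanishes at $w$. Division by $z-w$ is allowed within a single band, so
$$
\frac{(U(z)\gamma)_j}{z-w}=\sum_l\gamma_lf^j_{p_l}(z)+\frac{h_j(z)}{z-w}\in\PW_{[a_j,b_j]}.
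$$
These functions are the band components of
$$
g_\gamma(z)=\frac{\mathbf 1U(z)\gamma}{z-w}\in H.
$$
Since $U(i)\gamma\neq0$, they are not all zero, and so $g_\gamma\ne0$. Also, $g_\gamma$ vanishes on $X\setminus\{w\}$. By (F1) we must have $w\in X$ and
$$
g_\gamma(w)=\mathbf 1U'(w)\gamma\ne0.
$$
This holds for every nonzero $\gamma\in\ker U(w)$, so the kernel is one-dimensional. As $\mathbf 1U(w)=0$, the adjugate matrix has the form $\adj U(w)=c\,\gamma\mathbf 1$ with $c\neq0$. Finally,
$$
D'(w)=\tr\big(\adj U(w)\,U'(w)\big)=c\,\mathbf 1U'(w)\gamma\neq0.\qedhere
$$
\end{proof}

\subsection{Proof of Lemma \ref{lem-det}}
The function $D$ has exponential type. By Proposition \ref{zeros} and the Hadamard factorization theorem,
$$
D(z)=z^\nu e^{\alpha+\beta z}\prod_{x\in X\setminus0}\Big(1-\frac zx\Big)e^{z/x},
$$
where $\nu=1$ if $0\in X$ and $\nu=0$ otherwise. Set $\tau=-\operatorname{Im}\beta$. By \eqref{mean}, for $y\ge1$,
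\begin{equation}\label{logD}
\begin{split}
\log|D(\pm iy)|&=\log|D(\pm i)|\pm\tau(y-1)+S_{\varphi_y}(X)\\
&=(\pi\rho\pm\tau)y+\xi(y)+O(1),
\end{split}
\end{equation}
where the last constant depends on $X$.

Let $a=\sum a_j$ and $b=\sum b_j$. The location of the spectra of the rows of $U$ gives
$$
|D(iy)|\le Cy^ne^{-ay},\qquad|D(-iy)|\le Cy^ne^{by}.
$$
By \eqref{logD} and \eqref{sublinear}, we get $\pi\rho+\tau\le-a$ and $\pi\rho-\tau\le b$. Since $2\pi\rho=b-a$, both are equalities. Thus $\log(e^{ay}|D(iy)|)=\xi(y)+O(1)$, which proves the lemma. \qed

\section{Conclusion of the proofs of Theorems \ref{mainthm} and \ref{discrete}}\label{sec-concl}

\subsection{The excess is positive}
Suppose that $\kappa=0$. Let $\mathcal A_R$ be the event that the conclusion of Lemma \ref{lem-det} holds with $|p_1|,\dots,|p_n|\le R$ and $c(X)\ge1/R$. Then $\Prob(\mathcal A_R)\to1$ as $R\to\infty$.

On $\mathcal A_R$, for $y\ge R$, each column of the matrix in Lemma \ref{lem-det} has squared length at most $2W_R(y)$. Hadamard's inequality yields
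$$
e^{\xi(y)}\le R\,\big(2W_R(y)\big)^{n/2}.
$$
By Corollary \ref{cor-W} and Markov's inequality, for every $c>0$ and every $R\ge1$,
$$
\limsup_{y\to\infty}\Prob\big(\xi(y)>c\sqrt{\log y}\big)\le1-\Prob(\mathcal A_R).
$$
For large $R$ this contradicts Lemma \ref{lem-fluct}.

Hence $1\le\kappa\le n$ on both phase spaces. Proposition \ref{general-position} gives \eqref{dim-formula}, and Theorem \ref{mainthm} is proved. \qed

\subsection{Discrete processes with excess $n$}
Take $\alpha\in(0,\pi)$. Let $\Omega\subset(-\pi,\pi)$ consist of the $n$ intervals of length $2\alpha/n$ centred at $(2j-n-1)\pi/n$, $j=1,\dots,n$. For integers $x,y$, the kernel $\SIN_\Omega(x,y)$ vanishes unless $n$ divides $x-y$, while
$$
\SIN_\Omega(nk+r,nl+r)=(-1)^{(n+1)(k-l)}\SIN_{[-\alpha,\alpha]}(k,l).
$$
So $H\subset\ell_2(\ZZ)$ is the direct sum of $n$ subspaces supported on the residue classes modulo $n$. Up to signs, each is a copy of $\PW_{[-\alpha,\alpha]}$, and the restriction of $X$ to each class is a copy of the discrete sine-process. Each copy has excess one by the case $n=1$. The excess is additive over direct sums, so it equals $n$. Theorem \ref{discrete} is proved. \qed

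\section{Weighted Paley--Wiener spaces and the proof of Theorem \ref{weighted}}\label{sec-weighted}

From now on $E=\RR$ and $\Omega=[-\pi,\pi]$. We write $G=G_X$ and $G^p=G^p_X$. Almost surely, $G$ has exponential type $\pi$ (see \cite[Section 2]{BSZ}), and a translation of $X$ translates $G$ up to a constant factor. Note that
$$
e^{\xi(y)}=e^{-\pi(y-1)}|G(iy)/G(i)|.
$$

\subsection{Two estimates for the product}

\begin{lemma}\label{two-est}
For $z,w$ in the upper half-plane and $s\in\RR$,
\begin{equation}\label{szego}
\ee\left|\frac{e^{i\pi z}G(z)}{e^{i\pi w}G(w)}\right|^s\le\left(\frac{|z-\overline w|^2}{4\operatorname{Im}z\operatorname{Im}w}\right)^{s^2/4}.
\end{equation}
For $y\ge2R$ we have, with an absolute constant $C$,
\begin{equation}\label{local-bessel}
\ee\sum_{p\in X,\,|p|\le R}\frac{y^2e^{-2\pi y}|G^p(iy)|^2}{\int_{-2y}^{2y}|G^p(t)|^2dt}\le CR.
\end{equation}
\end{lemma}

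\begin{proof}
For odd $L$, the process $X_L$ of Subsection \ref{periodic} is the rescaled circular unitary ensemble with $L$ particles. Set
$$
G_L(z)=\prod_{x\in X_L}\frac{\sin(\pi(x-z)/L)}{\sin(\pi x/L)}=e^{-i\pi z}\prod_{x\in X_L}\frac{1-e^{2\pi i(z-x)/L}}{1-e^{-2\pi ix/L}}.
$$
Chhaibi, Najnudel and Nikeghbali \cite{CNN} proved that $G_L\to G$ in law for the topology of locally uniform convergence. We may assume that the convergence is almost sure. The zeros then converge too.

For a smooth real function $v$ on the circle with Fourier coefficients $v_k$ and $v_0=0$, the Toeplitz determinants of $e^v$ increase to $\exp\sum_{k\ge1}k|v_k|^2$. This is the strong Szeg\H{o} theorem; see \cite{Simon}. The determinant of order $L$ equals $\ee\exp\sum_{x\in X_L}v(2\pi x/L)$. Take
$$
v(\vartheta)=s\log\left|\frac{1-z_Le^{-i\vartheta}}{1-w_Le^{-i\vartheta}}\right|,\qquad z_L=e^{2\pi iz/L},\quad w_L=e^{2\pi iw/L}.
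$$
Then
$$
\sum_{k\ge1}k|v_k|^2=\frac{s^2}4\log\frac{|1-z_L\overline{w_L}|^2}{(1-|z_L|^2)(1-|w_L|^2)},
$$
and Fatou's lemma gives \eqref{szego}.

Next, let $B=[-y,y]$ and $L>2y$. Use \eqref{cramer}, integrate first over $x_1\in B$, and apply \eqref{marginal}. This gives
$$
\ee\sum_{p\in X_L\cap B}\frac{|F_p(z)|^2}{\int_B|F_p|^2dt}=\frac1L\sum_{\la\in\Omega_L}|e^{i\la z}|^2.
$$
The function $F_p$ is proportional to $G_L(z)/\sin(\pi(z-p)/L)$. By Fatou's lemma, for $u>0$,
\begin{equation}\label{box}
\ee\sum_{p\in X\cap B}\frac{e^{-2\pi u}|G^p(iu)|^2}{\int_B|G^p|^2dt}\le\frac1{4\pi u}.
\end{equation}
Consider the subharmonic function
$$
\Phi(z)=\sum_{p\in X,\,|p|\le R}\frac{|e^{i\pi z}G^p(z)|^2}{\int_{-2y}^{2y}|G^p|^2dt}.
$$
For $|x|\le y/2$ we have $[-R,R]\subset B+x\subset[-2y,2y]$. By stationarity, $\ee\Phi(x+iu)$ is at most the left-hand side of \eqref{box} with the sum restricted to $|p+x|\le R$. Hence
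$$
\int_{-y/2}^{y/2}\ee\Phi(x+iu)\,dx\le\frac{R}{2\pi u}.
$$
Integrate over $u\in[y/2,3y/2]$ and apply the mean value inequality in the disc of radius $y/2$ about $iy$. We get $y^2\ee\Phi(iy)\le CR$, which is \eqref{local-bessel}.
\end{proof}

\subsection{The law of the iterated logarithm}
Set $y_k=\exp(e^k)$.

\begin{lemma}\label{lem-lil}
Almost surely,
\begin{enumerate}
\item $\limsup_{m\to\infty}\xi(e^m)/\Lambda(e^m)\le1$, where $m$ runs over the integers;
\item $\xi(y_k)\ge\Lambda(y_k)+e^{k/3}$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $m$ we have $\Lambda(e^m)=\sqrt{m\log\log m}$. Also $\xi(1)=0$, and \eqref{szego} gives
$$
\ee\exp\big(s(\xi(e^m)-\xi(e^{m'}))\big)\le\exp(s^2|m-m'|/4).
$$
Take $q>1$ and $m_k=\lceil q^k\rceil$. The probability that $\xi(e^{m_k})>q\Lambda(e^{m_k})$ is at most $(\log m_k)^{-q^2}$, which is summable. Dyadic chaining for sub-Gaussian increments gives absolute constants $C,c>0$ such that
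$$
\Prob\Big(\max_{m_k\le m\le m_{k+1}}|\xi(e^m)-\xi(e^{m_k})|>u\sqrt{m_{k+1}-m_k}\Big)\le Ce^{-cu^2}.
$$
Take $u^2=2c^{-1}\log k$. By the Borel--Cantelli lemma, the upper limit in (1) is at most $q+C'\sqrt{q-1}$. Letting $q\downarrow1$ proves (1).

For (2), let $K$ be large, let $\eps=e^{-K}$, and let $k,l$ range over the integers in $[K,K^2]$. Write $\xi_\eps(y_k)=\sigma_k\eta_k$, where $\sigma_k>0$ and $\Var\eta_k=1$. By \eqref{cov},
$$
\sigma_k^2=e^k/2+O(K),\qquad r_{kl}:=\ee\eta_k\eta_l=(1+o(1))e^{-|k-l|/2}.
$$
Fix a nonzero smooth function $g$ supported in $[1,2]$, with $0\le g\le1$, and set
$$
s_k=\sqrt{2\log k},\qquad g_k(x)=g\big(s_k(x-s_k)\big),\qquad Y=\sum_kg_k(\eta_k).
$$
We claim that $\Prob(Y>0)\to1$ as $K\to\infty$.

Suppose first that the $\eta_k$ are jointly Gaussian with these correlations. Then $\alpha_k=\ee g_k(\eta_k)$ is comparable to $1/(ks_k)$, so $\ee Y$ is comparable to $\sqrt{\log K}$. For a standard Gaussian pair with correlation $r\in[0,1)$, the ratio of the joint density at $(x,x')$ to the product of the marginal densities is at most
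$$
(1-r^2)^{-1/2}\exp\big(rxx'/(1+r)\big).
$$
On the support of $g_k\otimes g_l$ this bound is $1+o(1)$ when $|k-l|>\log K$. When $0<|k-l|\le\log K$, we have $r_{kl}\le2/3$ and $xx'=2\log k+O(1)$. The bound is then $O(k^{4/5})$, so $\ee g_k(\eta_k)g_l(\eta_l)=O(\alpha_kK^{-1/5})$. Altogether,
\begin{equation}\label{second-moment}
\ee Y\to\infty,\qquad\ee Y^2\le(1+o(1))(\ee Y)^2+O(\ee Y).
\end{equation}

We now return to the actual variables. Let $m=\lfloor e^K\rfloor$. By Lemma \ref{moments}, the first $2m$ moments of $u\eta_k+v\eta_l$ are Gaussian. Let $\sigma^2\le2(u^2+v^2)$ be its variance. By Taylor's formula, $\ee e^{i(u\eta_k+v\eta_l)}$ differs from its Gaussian counterpart by at most
$$
2\min\Big(1,\frac{(\sigma^2/2)^m}{m!}\Big)\le\frac{e\sigma^2}m.
$$
Since $\int(1+u^2)|\widehat g_k(u)|\,du=O(\log K)$, Fourier inversion shows that $\ee g_k(\eta_k)$ and $\ee g_k(\eta_k)g_l(\eta_l)$ differ from their Gaussian values by $O(e^{-K}\log^2K)$. There are at most $K^4$ pairs, so \eqref{second-moment} remains valid. The claim follows from $\Prob(Y>0)\ge(\ee Y)^2/\ee Y^2$.

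By \eqref{remainder} and Chebyshev's inequality, $\max_k|\xi(y_k)-\xi_\eps(y_k)|\le K^2$ with probability $1-O(1/K)$. Thus, with probability tending to one, some $k\ge K$ satisfies
$$
\xi(y_k)\ge\sigma_k(s_k+1/s_k)-K^2\ge\sqrt{e^k\log k}+e^{k/3}.
$$
Since $\Lambda(y_k)=\sqrt{e^k\log k}$, this proves (2).
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{weighted}}
Let $I_m$ be the integral of $t^{-2}|G(t)|^2$ over $e^{m-1}\le|t|\le e^m$. The zeros of $G$ are real, so $|G(t)|\le|G(t+i)|$. Apply \eqref{szego} with $s=2$, $z=t+i$ and $w=ie^m$. The right-hand side is $O(e^m)$, so the expectation of $I_me^{-2\xi(e^m)}|G(i)|^{-2}$ is bounded in $m$. By the Borel--Cantelli lemma and Lemma \ref{lem-lil}(1), almost surely, for large $m$,
\begin{equation}\label{upper-int}
I_m\le m^2|G(i)|^2e^{2\xi(e^m)}\le\exp\big((2+o(1))\Lambda(e^m)\big).
\end{equation}
Therefore $G^p\in\PW^c$ for all $p\in X$ and all $c>2$. For such $c$, the set $X\setminus p$ is not a uniqueness set.

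By \eqref{local-bessel} and the Borel--Cantelli lemma, almost surely, for every $p\in X$ and all large $k$,
$$
\int_{-2y_k}^{2y_k}|G^p|^2dt\ge k^{-2}y_k^2e^{-2\pi y_k}|G^p(iy_k)|^2\ge k^{-3}e^{2\xi(y_k)}.
$$
Since $\Lambda(2y_k)=\Lambda(y_k)+o(1)$, Lemma \ref{lem-lil}(2) gives
\begin{equation}\label{lower-int}
\limsup_{k\to\infty}e^{-2\Lambda(2y_k)}\int_{-2y_k}^{2y_k}|G^p|^2dt=\infty.
\end{equation}
Relations \eqref{upper-int} and \eqref{lower-int} imply \eqref{lil}. As $\Lambda(t)$ is nondecreasing in $|t|$, relation \eqref{lower-int} also shows that $G^p\notin\PW^2$.

Finally, let $f\in\PW^2$ vanish on $X\setminus p$, and take $q\in X\setminus p$. The functions $f(z)/(z-q)$ and $G^p(z)/(z-q)$ have exponential type at most $\pi$ and are square-integrable. Both therefore lie in $H(X\setminus\{p,q\})$, which is one-dimensional by Theorem \ref{mainthm}. So $f$ is a constant multiple of $G^p$, and the constant is zero because $G^p\notin\PW^2$. Hence $X\setminus p$ is a uniqueness set for $\PW^c$ for all $c\le2$. \qed

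\begin{thebibliography}{99}

\bibitem{AI} S.~A.~Avdonin, S.~A.~Ivanov, \emph{Families of Exponentials}, Cambridge University Press, 1995.

\bibitem{BBK} A.~Baranov, Yu.~Belov, A.~Kuznetsov, \emph{Systems biorthogonal to exponential systems on a finite union of intervals}, arXiv:2207.13336.

\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, O.~Schramm, \emph{Uniform spanning forests}, Ann. Probab. 29 (2001), 1--65.

\bibitem{BSZ} P.~Bourgade, M.~Sodin, O.~Zeitouni, \emph{The Paley--Wiener excess and a local law for the $\mathrm{Sine}_\beta$ process}, arXiv:2611.12602.

\bibitem{Buf19} A.~I.~Bufetov, \emph{The sine-process has excess one}, arXiv:1912.13454.

\bibitem{Buf26} A.~I.~Bufetov, \emph{Stochastic Euler products in the Paley--Wiener space}, arXiv:2611.01347.

\bibitem{BQS} A.~I.~Bufetov, Y.~Qiu, A.~Shamov, \emph{Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture}, J. Eur. Math. Soc. 23 (2021), 1477--1519.

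\bibitem{CNN} R.~Chhaibi, J.~Najnudel, A.~Nikeghbali, \emph{The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios}, Invent. Math. 207 (2017), 23--113.

\bibitem{Ghosh} S.~Ghosh, \emph{Determinantal processes and completeness of random exponentials: the critical case}, Probab. Theory Related Fields 163 (2015), 643--665.

\bibitem{Gor} S.~M.~Gorbunov, \emph{A simple proof of the Bourgade--Sodin--Zeitouni theorem on the excess of the sine-$\beta$ process for non-integer $\sqrt{2/\beta}>1$}, arXiv:2611.14655.

\bibitem{Lyons} R.~Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. 98 (2003), 167--212.

\bibitem{Simon} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, American Mathematical Society, 2005.

\bibitem{Sosh-survey} A.~Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys 55 (2000), 923--975.

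\bibitem{Sosh-clt} A.~Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000), 1353--1370.

\bibitem{Young} R.~M.~Young, \emph{On complete biorthogonal systems}, Proc. Amer. Math. Soc. 83 (1981), 537--540.

\end{thebibliography}

\end{document}
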